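\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\End}{\mathsf{end}}
\newcommand{\Bra}{\mathop{\&}\nolimits}
\newcommand{\Sel}{{\textstyle\bigoplus}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\pair}[2]{#1\parallel\co{#2}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sub}{\leqslant}
\newcommand{\subo}{\leqslant_{\mathsf o}}
\newcommand{\subd}{\leqslant_{\mathsf d}}
\newcommand{\suba}{\leqslant_{\mathsf a}}
\newcommand{\rel}{\trianglelefteq}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\Phi}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Part}{\mathbb P}
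\newcommand{\Env}{\mathsf{Env}}
\newcommand{\proj}{{\upharpoonright}}
\newcommand{\has}{\triangleright}
\newcommand{\nil}{\mathbf 0}
\newcommand{\rn}[1]{\textnormal{[\textsc{#1}]}}

\title{On the Preciseness of Subtyping in\\ Multiparty Session Types with Delegation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subtyping is precise if it is sound and every pair of types outside it can be separated by an error. For asynchronous sessions, preciseness has been studied for two parties with delegation and for any number of parties without delegation. The combination was open. We settle it for a multiparty session $\pi$-calculus with session creation, interleaving and delegation. Our subtyping runs a type against the dual of its candidate supertype. We prove that it is operationally and denotationally precise, and that no other reflexive relation is precise, both when orphan messages count as errors and when they do not. The theorem involves two restrictions on infinite behaviour, and we show that if either is dropped then no precise subtyping exists. One of them corrects the soundness theorem for the binary calculus. Finally, the orphan-free subtyping is $\Pi^0_1$-complete for two parties and $\Pi^0_2$-complete for three or more, so its completeness cannot be proved with effective witnesses that reach a decidable error state.
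\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Subtyping in asynchronous sessions.}
A session type lists the messages that one participant of a conversation must send and receive. When messages travel through FIFO queues, the participant may depart from the listed order without harming the others. Suppose that a worker must obtain a job from $p$ and then report to $q$. It can be replaced by a worker that reports first:
\[
S=p?\mathit{job}.\,q!\mathit{log}.\,\End
\qquad\qquad
T=q!\mathit{log}.\,p?\mathit{job}.\,\End .
\]
The opposite replacement may cause a deadlock. Thus $T$ should be a subtype of $S$, and not conversely. With \emph{delegation} a message carries an endpoint of another session, and the same question arises inside messages. A process that will use a received endpoint according to $T$ should be accepted where the protocol announces an endpoint of type $S$.

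Chen, Dezani-Ciancaglini, Scalas and Yoshida~\cite{CDSY} asked which relation captures exactly the harmless replacements, and proposed an answer for two-party sessions with delegation. Ghilezan, Pantovi\'c, Proki\'c, Scalas and Yoshida~\cite{GPPSY} treated any number of parties, in a calculus with a single session and no delegation. McDermott and Yoshida~\cite{MY26} record the multiparty case with delegation as an open problem. This paper solves it.

\paragraph{Preciseness.}
We use the criterion of~\cite{CDSY}, which goes back to Ligatti et al.~\cite{LBN}. The type system has as a parameter the reflexive relation $\rel$ used for subsumption. The judgement $\vdash_\rel P\has x:T$ says that $P$ uses its only free endpoint $x$ according to $T$. The judgement $\vdash_\rel C[S]$ says that the closed context $C$ is well typed when its hole uses one endpoint according to $S$. These judgements, and what it means to go wrong, are defined in \S\,\ref{sec:calculus}.

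\begin{defi}[Preciseness]\label{def:precise}
A \emph{witness} against $(T,S)$ is a pair $(C,P)$ such that $\vdash_\rel C[S]$, $\vdash_\rel P\has x:T$, and some execution of $C[P]$ goes wrong. The relation $\rel$ is \emph{sound} if there is no witness against any of its pairs. It is \emph{complete} if there is a witness against every other pair. It is \emph{precise} if it is sound and complete.
\end{defi}

\paragraph{Two obstacles.}
The first obstacle is that harmless reorderings can become harmful when they are repeated for ever. Let
\begin{equation}\label{eq:drift}
B=\mu\mathbf t.\,q!b.\mathbf t\qquad\qquad S_0=p!a.B\qquad\qquad T_0=q!b.S_0 .
\end{equation}
The type $T_0$ postpones the message $a$ by one step, so it should be a subtype of $S_0$. But then the usual rules for recursion and subsumption give the type $S_0$ to the process $X(x)=x[q]!b.X\ang x$, which never sends $a$. A similar example refutes the soundness theorem of~\cite{CDSY} as stated (\S\,\ref{sec:related}). Delegation produces the same effect without any subsumption on a recursion parameter, because the endpoint can be handed to a new owner after each postponement.

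The second obstacle is that, with three parties, a message may stay unread for a reason that no finite part of the execution reveals.

We therefore define errors on whole executions and impose two restrictions. Along a branch of a typing derivation, each identifier may be subsumed only finitely often. Starvation and orphan messages are charged only to sessions whose endpoints are delegated finitely often. We prove that neither restriction can be removed.

\paragraph{Contributions.}
We work in two \emph{modes}. In mode $\mathsf d$ the errors are label mismatches, deadlocks and starvation within a session. In mode $\mathsf o$ orphan messages are errors too. For each mode we define a subtyping, $\subd$ or $\subo$, and prove the following.
\begin{enumerate}
\item It is precise for the asynchronous multiparty calculus with session creation, interleaving and delegation. It is the only precise relation, and it contains every sound one (Theorem~\ref{thm:main}). Uniqueness does not require the hypothesis, used in~\cite{CDSY}, that the relation extends synchronous subtyping. It is also denotationally precise (Theorem~\ref{thm:denot}).
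\item The relation $\subo$ agrees with that of~\cite{CDSY} on binary types and with that of~\cite{GPPSY} on first-order types (Proposition~\ref{prop:conserv}). The relation $\subd$ covers the setting in which orphans are tolerated, for which~\cite{CDSY} shows only that an earlier subtyping is incomplete.
\item If either restriction is dropped, no reflexive relation is precise (Theorem~\ref{thm:nogo}).
\item The relation $\subo$ is $\Pi^0_2$-complete, already for three parties and first-order types. For two parties it is $\Pi^0_1$-complete, as is $\subd$ for any number of parties (Theorem~\ref{thm:complexity}).
\end{enumerate}

\paragraph{Outline.}
\S\,\ref{sec:calculus} introduces the calculus, the subtyping and the type system, and proves soundness. \S\,\ref{sec:complete} proves completeness and uniqueness, and \S\,\ref{sec:denot} derives denotational preciseness. \S\,\ref{sec:limits} contains the impossibility and complexity results. \S\,\ref{sec:related} discusses earlier work and \S\,\ref{sec:conclusion} concludes. Three proofs from \S\,\ref{sec:calculus} are in the appendix.

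\section{Asynchronous Multiparty Session Calculus}\label{sec:calculus}

\subsection{Syntax and operational semantics}

Let $p,q,r$ range over an infinite set of \emph{roles}, $s$ over session names and $\ell$ over labels. An \emph{identifier} $u,v$ is a variable $x$ or an \emph{endpoint} $s[p]$. Processes are
\[
P::=\nil\ \Big|\ u[q]!\ell\ang v.P\ \Big|\ \sum_{i\in I}u[q]?\ell_i(x_i).P_i\ \Big|\ P\mid P\ \Big|\ P\oplus P\ \Big|\ (\nu s)P\ \Big|\ X\ang{\tilde u}.
\]
Index sets are finite and non-empty, and the labels of a sum are distinct. A process comes with finitely many declarations $X(\tilde x)=P$, whose bodies have no free identifiers other than $\tilde x$. Guardedness plays no part in the proofs, and all the recursions we construct are guarded. An omitted payload stands for a fresh endpoint that is never used.

A \emph{configuration} consists of a finite multiset of processes without free variables, called \emph{threads}, and of a queue $(s,p,q)$ of messages $\ell\ang v$ for all $s,p,q$. A step rewrites one thread as follows.
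\begin{itemize}
\item The thread $\nil$ disappears, $P\mid Q$ splits into two threads, and $P\oplus Q$ becomes $P$ or $Q$. A call becomes the instantiated body of its declaration. The thread $(\nu s)P$ becomes $P$, with $s$ renamed to a name not used before.
\item The thread $s[p][q]!\ell\ang v.P$ appends $\ell\ang v$ to $(s,p,q)$ and becomes $P$. We say that $s[p]$ \emph{acts} and that $v$ is \emph{delegated}.
\item The thread $\sum_i s[p][q]?\ell_i(x_i).P_i$ removes a message $\ell_k\ang v$ from the head of $(s,q,p)$ and becomes $P_k\{v/x_k\}$. Again $s[p]$ \emph{acts}.
\end{itemize}
An \emph{execution} of a closed process $P$ is a finite or infinite sequence of steps from the single thread $P$ with empty queues. No fairness is assumed. A finite execution is regarded as repeating its last configuration for ever.

\subsection{Errors in asynchronous processes}

A thread that interleaves sessions can neglect an endpoint for ever, whatever its type, for example by waiting or looping in another session. Subtyping has no control over this. We therefore count a failure of liveness as an error only when it cannot be blamed on a neglected endpoint.

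Fix an execution and a session $s$. A role $p$ is
\begin{itemize}
\item \emph{finished} if from some point on $s[p]$ occurs in no thread and no message;
\item \emph{busy} if $s[p]$ acts infinitely often;
\item \emph{blocked on $q$} if from some point on the queue $(s,q,p)$ is always empty and there is always a thread that is an input on $s[p]$ from $q$.
\end{itemize}
The \emph{served} roles form the largest set in which every role is finished, busy, or blocked on a role of the set. The session is \emph{settled} if its endpoints are delegated only finitely many times.

\begin{defi}[Errors]\label{def:errors}
An execution \emph{goes wrong} if one of the following holds for some session $s$.
\begin{description}
\item[\rn{err-mism}] In some configuration a thread is an input on $s[p]$ from $q$, and the head of $(s,q,p)$ has a label that this input does not offer.
\item[\rn{err-starve}] The session is settled and some served role is blocked.
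\item[\rn{err-orph}] (Mode $\mathsf o$ only.) The session is settled and some message stays for ever in a queue $(s,q,p)$ with $p$ served.
\end{description}
\end{defi}

The definition does not mention types. On finite executions, \rn{err-starve} detects cycles of waiting inputs within a session and inputs waiting for a finished partner. From now on the mode is fixed, and we display it only when it matters.

\subsection{Asynchronous subtyping}

\emph{Types} are the regular trees generated coinductively by
\[
T::=\End\ \Big|\ \Bra_{i\in I}\,p?\ell_i(S_i).T_i\ \Big|\ \Sel_{i\in I}\,p!\ell_i\ang{S_i}.T_i ,
\]
with $I$ finite and non-empty and the $\ell_i$ distinct. The last two forms are \emph{branchings} and \emph{selections}. The $S_i$ are \emph{payloads} and the $T_i$ are \emph{continuations}. Recursion, written with $\mu$, may pass through payloads. We omit payloads equal to $\End$. The dual $\co T$ exchanges branchings and selections along continuations and leaves roles and payloads unchanged. A \emph{path} of $T$ is a sequence of prefixes read from the root along continuations. It is \emph{maximal} if it is infinite or leads to $\End$.

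A \emph{network} consists of finitely many \emph{machines}, each holding a type, and of FIFO queues of message types $\ell\ang M$, almost all empty. Each machine $A$ has an output queue $\mathsf{out}(A,p)$ and an input queue $\mathsf{in}(A,p)$ for every role $p$. Each of the maps $\mathsf{out}$ and $\mathsf{in}$ is injective, so a queue has at most one writer and at most one reader. There are two kinds of step.
\begin{itemize}
\item A machine $A$ holding $\Sel_i\,p!\ell_i\ang{M_i}.T_i$ appends some $\ell_k\ang{M_k}$ to $\mathsf{out}(A,p)$ and continues with $T_k$.
\item A machine $A$ holding $\Bra_i\,p?\ell_i(E_i).T_i$ removes $\ell_k\ang M$ from the head of $\mathsf{in}(A,p)$ and continues with $T_k$. This reception \emph{matches} the pair $(E_k,M)$.
\end{itemize}
We need two kinds of network. An \emph{environment} $\Gamma$ has one machine, of type $\Gamma(p)$, for each role $p$ in a finite set; the queue $(p,q)$ is both $\mathsf{out}(p,q)$ and $\mathsf{in}(q,p)$. The \emph{pairing} $\pair TS$ has two machines, holding $T$ and $\co S$, and empty queues; for every $p$, the output queue of each machine for $p$ is the input queue of the other for $p$.

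A \emph{run} is a finite or infinite sequence of steps. In a run each machine traces a path of its type, and it \emph{halts} if that path is finite. The run is \emph{fair} if every halting machine is unable to move from some point on. A machine that can move remains able to do so until it moves, so round-robin scheduling extends any finite run to a fair one. The run is \emph{good} if all its paths are maximal and, in mode $\mathsf o$, every message is eventually received. Good runs are fair.

\begin{defi}[Liveness and subtyping]
Let $\R$ be a relation on types. A network is \emph{$\R$-live} if all its fair runs are good and match only pairs in $\R$. Put
\[
\F(\R)=\{(T,S)\mid \pair TS\text{ is $\R$-live}\}.
\]
The \emph{asynchronous subtyping} $\sub$ is the greatest fixed point of the monotone map $\F$.
\end{defi}

Steps preserve $\R$-liveness. We write $\top$ for the total relation, so a network is $\top$-live when all its fair runs are good.

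\begin{example}
The types $T$ and $S$ at the start of \S\,\ref{sec:intro} satisfy $T\sub S$. Hence $p!m.\,q?\ell(T).\End\sub q?\ell(S).\,p!m.\End$, which reorders both the carrier and its payload. For the types in~\eqref{eq:drift}, the pairing $\pair{T_0}{S_0}$ is $=$-live, so $T_0\sub S_0$. On the other hand $B\not\sub S_0$, because $\co{S_0}$ waits for $a$ for ever. Finally, $\mu\mathbf t.\,q!a.\mathbf t$ is a subtype of $\mu\mathbf t.\,q?b.\mathbf t$ in mode $\mathsf d$ but not in mode $\mathsf o$.
\end{example}

The next two lemmas do not use regularity. A \emph{strategy} for a machine chooses a label at the end of each finite path that leads to a selection. Every family of strategies is followed by some fair run, and every run follows some family of strategies. The first lemma is an instance of Kahn's principle~\cite{Kahn}.

\begin{lem}[Determinacy]\label{lem:det}
Two fair runs that follow the same strategies give each machine the same path. Hence a network is $\R$-live if and only if every family of strategies is followed by some good run that matches only pairs in $\R$.
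\end{lem}
\begin{proof}
Let $\rho$ and $\sigma$ be the two runs. We show, by induction on the steps of $\rho$, that the paths traced in $\rho$ are prefixes of those traced in $\sigma$. Let the next step be made by $A$ after the path $\pi$. By induction $A$ also traces $\pi$ in $\sigma$. If the step is an output, then by fairness $A$ makes an output after $\pi$ in $\sigma$, with the label chosen by its strategy. Suppose it is the $k$-th reception from some queue. The $k$-th message of that queue is initial or was sent earlier in $\rho$, so it is also the $k$-th message in $\sigma$. By fairness $A$ receives it in $\sigma$. Exchanging $\rho$ and $\sigma$ gives equality. The second claim follows because goodness and the matched pairs depend only on the paths.
\end{proof}

\begin{lem}[Replacement]\label{lem:replace}
Let $\R$ be transitive. Let $\N$ be an $\R$-live network in which machine $A$ holds $S$, and let $\pair TS$ be $\R$-live. Then the network $\N'$ obtained by giving $A$ the type $T$ is $\R$-live.
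\end{lem}
\begin{proof}
Fix strategies for the machines of $\N'$. Put $\N$ and $\pair TS$ side by side, on disjoint queues. Fuse $A$ and the machine holding $\co S$ into one \emph{relay}, whose state is a subtree $S'$ of $S$. If $S'$ is a branching, a step of the relay is a reception by $A$ together with the output of the same label by $\co S$. If $S'$ is a selection, it is a reception by $\co S$ together with the output of the same label by $A$. Take a fair run $\sigma$ of this system in which the other machines follow their strategies. It projects to a run $\sigma_1$ of $\N$ and a run $\sigma_2$ of $\pair TS$.

If the relay halted at a branching, $A$ would eventually be unable to move, and $\sigma_1$ would be fair but not good. If it halted at a selection, the same would be true of $\sigma_2$. So the relay traces a maximal path. Both projections are then fair, hence they are good and match only pairs in $\R$.

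Now erase the steps of the relay from $\sigma$. Each queue of $\N'$ appears in $\sigma$ cut into at most three consecutive segments. A message first enters a queue from $T$ to the relay, if $A$ is the writer. It then enters the queue of $\N$. Finally it enters a queue from the relay to $T$, if $A$ is the reader. A relay step moves a message from the head of one segment to the tail of the next, so it does not change the sequence of labels in the whole queue. What remains of $\sigma$ is therefore a run of $\N'$. It follows the strategies and all its paths are maximal. In mode $\mathsf o$ every message leaves every segment, so it is received.

Whenever a message passes through the relay, its payload type $M$ is replaced by a type $U$ with $U\mathrel\R M$. The final reception also matches a pair in $\R$. By transitivity the run of $\N'$ matches only pairs in $\R$, and Lemma~\ref{lem:det} applies.
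\end{proof}

\begin{prop}\label{prop:preorder}
The relation $\sub$ is a preorder.
\end{prop}
\begin{proof}
For any strategies, $\pair SS$ has a good run in which each message is received at once. So it is $=$-live, and $\sub$ is reflexive by coinduction. Let $\R$ be the transitive closure of $\sub$ and let $U_0\sub\dots\sub U_n$. Starting from $\pair{U_{n-1}}{U_n}$ and applying Lemma~\ref{lem:replace} repeatedly, we find that $\pair{U_0}{U_n}$ is $\R$-live. Thus $\R\subseteq\F(\R)$, and so $\R\subseteq{\sub}$.
\end{proof}

Call types \emph{binary} if all their prefixes, including those in payloads, name one fixed role. Call them \emph{first-order} if all their payloads are $\End$, which we then read as the unit sort. Appendix~\ref{app} recalls the earlier definitions and proves the following.

\begin{prop}\label{prop:conserv}
On binary types $\subo$ is the asynchronous subtyping of~\cite{CDSY}. On first-order types it is the subtyping of~\cite{GPPSY}.
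\end{prop}

\subsection{Typing asynchronous processes}

Let $\Delta$ range over finite maps from identifiers to types, with a comma for disjoint union. Table~\ref{tab:typing} gives the rules for $\vdash_\rel P\has\Delta$. Rule \rn{t-new} follows the style of~\cite{SY} and requires no global type. The rules \rn{t-end} and \rn{t-sub} are called \emph{structural}.

\begin{table}[t]
\[
\begin{array}{c}
\rn{t-idle}\ \dfrac{}{\nil\has\emptyset}
\qquad
\rn{t-out}\ \dfrac{P\has\Delta,u:T_k\qquad k\in I}{u[q]!\ell_k\ang v.P\has\Delta,\ u:\Sel_{i\in I}\,q!\ell_i\ang{S_i}.T_i,\ v:S_k}
\\[4ex]
\rn{t-in}\ \dfrac{\forall i\in I:\ P_i\has\Delta,u:T_i,x_i:S_i\qquad I\subseteq J}{\sum_{j\in J}u[q]?\ell_j(x_j).P_j\has\Delta,\ u:\Bra_{i\in I}\,q?\ell_i(S_i).T_i}
\\[4ex]
\rn{t-par}\ \dfrac{P\has\Delta_1\qquad Q\has\Delta_2}{P\mid Q\has\Delta_1,\Delta_2}
\qquad
\rn{t-choice}\ \dfrac{P\has\Delta\qquad Q\has\Delta}{P\oplus Q\has\Delta}
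\\[4ex]
\rn{t-new}\ \dfrac{P\has\Delta,\{s[p]:\Gamma(p)\}_{p\in\mathrm{dom}\,\Gamma}\qquad\Gamma\text{ is $\rel$-live, with empty queues}}{(\nu s)P\has\Delta}
\\[4ex]
\rn{t-call}\ \dfrac{P\{\tilde u/\tilde x\}\has\Delta\qquad X(\tilde x)=P}{X\ang{\tilde u}\has\Delta}
\\[4ex]
\rn{t-end}\ \dfrac{P\has\Delta}{P\has\Delta,u:\End}
\qquad
\rn{t-sub}\ \dfrac{P\has\Delta,u:T\qquad T\rel S}{P\has\Delta,u:S}
\end{array}
\]
\caption{Typing rules.}\label{tab:typing}
\end{table}

Since calls are unfolded, derivations may be infinite. We adopt the following conventions. A derivation contains finitely many types, and its bound names are fresh. No branch has infinitely many consecutive structural rules. In the conclusion of a non-structural rule, every identifier of $\Delta$ is free in the process. In addition we impose one substantial condition:
\begin{equation}\tag{F}\label{eq:F}
\text{along each branch, each identifier is the subject of \rn{t-sub} only finitely often.}
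\end{equation}
For a derivation presented finitely, with types assumed for process variables, \eqref{eq:F} says that no cycle of calls carries a parameter back to itself through a subsumption. Loops may still subsume the endpoints they create or receive. They may also omit outputs and add inputs, by \rn{t-out} and \rn{t-in}.

A \emph{context} $C$ is a closed process with exactly one call $Z\ang u$ of an undeclared variable $Z$, placed outside the declarations. We write $\vdash_\rel C[S]$ if $C\has\emptyset$ is derivable with the extra axiom $Z\ang u\has u:S$. For $P$ with no free identifier other than $x$, the process $C[P]$ is obtained by adding the declaration $Z(x)=P$ and those of $P$, renamed apart. The hole is executed at most once in any execution.

\subsection{Soundness of asynchronous subtyping}

An \emph{$\R$-typing} of a configuration consists of a derivation for each thread, ending with a non-structural rule, and an $\R$-live environment $\Gamma_s$ for each session $s$ created so far. It must satisfy three conditions.
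\begin{itemize}
\item The queues of $\Gamma_s$ and the queues of $s$ contain the same sequences of labels.
\item Each endpoint has at most one \emph{owner}, which is a thread whose $\Delta$ contains it or a message that carries it.
\item If $s[p]$ has an owner, then $\Gamma_s(p)$ is its type in that $\Delta$, or the payload type of the corresponding message type. Otherwise $\Gamma_s(p)$ is $\End$ or undefined.
\end{itemize}

\begin{lem}[Subject reduction]\label{lem:sr}
Let $\R$ be a preorder with $\R\subseteq\F(\R)$. Let $P$ be closed. Suppose $P\has\emptyset$ has a derivation, not necessarily satisfying~\eqref{eq:F}, in which \rn{t-new} uses $\R$-live environments and \rn{t-sub} uses pairs in $\F(\R)$. Then no execution of $P$ satisfies \rn{err-mism}, and the configurations of each execution have $\R$-typings that evolve as follows.
\begin{enumerate}
\item When $s[p]$ acts, $\Gamma_s$ makes the corresponding step.
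\item Every other change of $\Gamma_s$ is a \emph{cast}, which replaces some $\Gamma_s(p)$ by a new type. A cast comes either from \rn{t-sub} on $s[p]$ in the derivation of its owner, or from the reception of a message carrying $s[p]$. In the second case the new type is related by $\R$ to the old one.
\end{enumerate}
\end{lem}

Subject reduction alone does not exclude the other errors, because infinitely many casts can destroy liveness in the limit. The next lemma transfers these errors to types.

\begin{lem}\label{lem:transfer}
Consider an execution typed as in Lemma~\ref{lem:sr}. Suppose that some served role of $s$ is blocked, or that the mode is $\mathsf o$ and a message to a served role of $s$ is never received. Then the following holds for all sufficiently large $n$. Take $\Gamma_s$ at time $n$, and give each busy role $p$ any type $V_p$, not necessarily regular, that has the actions of $s[p]$ after time $n$ as a path. The resulting network is not $\top$-live.
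\end{lem}

Both lemmas are proved in Appendix~\ref{app}.

\begin{thm}[Soundness]\label{thm:sound}
If $P$ is closed and $\vdash_\sub P\has\emptyset$, then no execution of $P$ goes wrong. Hence $\sub$ is sound.
\end{thm}
\begin{proof}
Lemma~\ref{lem:sr} applies with $\R={\sub}$ and excludes \rn{err-mism}. Let $s$ be settled and let $p$ be busy. After $s[p]$ has been delegated and received for the last time, the derivations of its successive owners lie along one branch of a single derivation. By~\eqref{eq:F} it undergoes only finitely many casts. Choose a large $n$ beyond the casts on all busy roles. At time $n$, the type $\Gamma_s(p)$ of each busy role has the later actions of $s[p]$ as a path. Since $\Gamma_s$ is live, Lemma~\ref{lem:transfer} with $V_p=\Gamma_s(p)$ excludes \rn{err-starve} and \rn{err-orph}.

Now let $T\sub S$, $\vdash_\sub C[S]$ and $\vdash_\sub P\has x:T$. Replace the axiom for $Z\ang u$ by \rn{t-call}, one \rn{t-sub}, and the derivation for $P\{u/x\}$. This gives $\vdash_\sub C[P]\has\emptyset$.
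\end{proof}

\section{Completeness for Asynchronous Subtyping}\label{sec:complete}

The proof keeps the three-step plan of~\cite{CDSY}.
\begin{itemize}
\item \textbf{[Step 1]} Build a characteristic environment and a characteristic process for every type.
\item \textbf{[Step 2]} Describe the negation of $\sub$ by induction on the nesting of payloads.
\item \textbf{[Step 3]} Turn a failure of subtyping into an execution that goes wrong.
\end{itemize}
Fix a finite non-empty set $\Part$ containing all roles of the types under discussion, payloads included. Fix also a role $r\notin\Part$.

\paragraph{Characteristic environments.}
We distribute $\co S$ over the roles of $\Part$. The role involved in each communication tells the label to the others, which keeps them in step. Let $\mathsf{tell}_p(\ell)$ be the sequence of outputs $q!\ell$ for $q\in\Part\setminus\{p\}$, in a fixed order. For $q\in\Part$ define $S\proj q$ by $\End\proj q=\End$ and
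\begin{align*}
\bigl(\Sel_i\,p!\ell_i\ang{M_i}.S_i\bigr)\proj p&=\Bra_i\,r?\ell_i(M_i).\mathsf{tell}_p(\ell_i).(S_i\proj p),\\
\bigl(\Bra_i\,p?\ell_i(M_i).S_i\bigr)\proj p&=\Sel_i\,r!\ell_i\ang{M_i}.\mathsf{tell}_p(\ell_i).(S_i\proj p).
\end{align*}
For either of these two types and $q\neq p$, put $S\proj q=\Bra_i\,p?\ell_i.(S_i\proj q)$. Let $\Gamma_S[T]$ be the environment with empty queues that gives $T$ to $r$ and $S\proj q$ to each $q\in\Part$.

\begin{lem}\label{lem:env}
\begin{enumerate}
\item $\Gamma_S[S]$ is $=$-live.
\item Every run $\rho$ of $\pair TS$ is simulated by a run of $\Gamma_S[T]$ that matches all pairs matched in $\rho$. If $\rho$ is fair and not good, so is the simulating run. Here $T$ need not be regular.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given strategies, traverse $S$ one node at a time. At a node with role $p$, whichever of $r$ and $p$ is at a selection sends, and the other receives. Then $p$ tells the label and the remaining roles receive it. This run is good and matches equal types, so Lemma~\ref{lem:det} applies.

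(2) A step of $T$ is simulated by $r$. A step of $\co S$ on role $p$ is simulated by $p$, followed by $\mathsf{tell}_p$ and the corresponding receptions. The queues between $r$ and $\Part$ then copy those of the pairing. If $\co S$ moves infinitely often, so do all roles of $\Part$. If it reaches $\End$, so do they. If it halts at an input on $p$ that it cannot perform, then $p$ halts at the corresponding input from $r$, and the others wait for $p$ on empty queues. So fairness is preserved, and a non-maximal path or an unreceived message of $\rho$ reappears in the simulation.
\end{proof}

\paragraph{Characteristic processes.}
Let $\Env_M(s)$ be the parallel composition of the calls $X_{M\proj q}\ang{s[q]}$ for $q\in\Part$. Declare
\[
X_U(x)=
\begin{cases}
\nil&\text{if }U=\End,\\[2pt]
\sum_i x[q]?\ell_i(y).\bigl(X_{U_i}\ang x\mid X_{E_i}\ang y\bigr)&\text{if }U=\Bra_i\,q?\ell_i(E_i).U_i,\\[2pt]
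\Sel_i\,(\nu s)\,x[q]!\ell_i\ang{s[r]}.\bigl(X_{U_i}\ang x\mid\Env_{M_i}(s)\bigr)&\text{if }U=\Sel_i\,q!\ell_i\ang{M_i}.U_i .
\end{cases}
\]
The \emph{characteristic context} of $S$ is $C_S=(\nu s)(Z\ang{s[r]}\mid\Env_S(s))$. Starting from $T$ and $S$, finitely many declarations suffice. Indeed every index $U$ that arises is $\End$, a subtree $M$ of $T$ or $S$, or a subtree of some $M\proj q$.

\begin{lem}\label{lem:char}
For every reflexive $\rel$ we have $\vdash_\rel X_U\ang x\has x:U$ and $\vdash_\rel C_S[S]$, by derivations that do not use \rn{t-sub}.
\end{lem}
\begin{proof}
Follow the declarations. Type each restriction with $\Gamma_M[M]$, where $M$ is the relevant payload or $S$. This environment is $\rel$-live by Lemma~\ref{lem:env}(1). Use \rn{t-end} in the body of $X_\End$.
\end{proof}

\paragraph{Negation of subtyping.}
The map $\F$ preserves intersections of decreasing chains, so ${\sub}=\bigcap_n\F^n(\top)$. If $T\not\sub S$, call the least $n$ with $(T,S)\notin\F^n(\top)$ the \emph{rank} of the pair. By the definition of $\F$, one of the following holds.
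\begin{description}
\item[\rn{n-run}] $\pair TS$ has a fair run that is not good.
\item[\rn{n-exch}] Some finite run of $\pair TS$ ends by matching a pair $(E,M)$ with $E\not\sub M$ and of smaller rank.
\end{description}

\begin{thm}[Completeness]\label{thm:complete}
If $T\not\sub S$, then some execution of $C_S[X_T\ang x]$ goes wrong.
\end{thm}
\begin{proof}
Say that a configuration \emph{tests} $(T,S)$ if, for some session $s$ with empty queues, it contains the threads $X_T\ang{s[r]}$ and $\Env_S(s)$ and no other occurrence of $s$. The process $C_S[X_T\ang x]$ reaches such a configuration. We show, by induction on the rank, that any finite execution ending in such a configuration extends to one that goes wrong.

The threads holding the endpoints of $s$ can simulate any run of $\Gamma_S[T]$ step by step. During the simulation we never schedule the threads $X_E\ang{s'[r]}$ and $\Env_M(s')$ spawned for payloads, nor any other thread. No endpoint of $s$ is delegated in the simulation, so $s$ is settled.

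\emph{Case} \rn{n-run}. By Lemma~\ref{lem:env}(2), $\Gamma_S[T]$ has a fair run that is not good. Simulate it, and unfold the thread of each halting machine until it disappears or becomes an input. Suppose the queue of such an input is ever non-empty. By fairness the input does not offer the label at its head, so \rn{err-mism} holds. Otherwise every role is finished, busy or blocked, and hence all roles are served. A non-maximal path then gives \rn{err-starve}. In mode $\mathsf o$, an unreceived message gives \rn{err-orph}.

\emph{Case} \rn{n-exch}. Simulate the finite run, using Lemma~\ref{lem:env}(2), up to the reception that matches $(E,M)$. The sender of that message created a session $s'$, sent $s'[r]$ and spawned $\Env_M(s')$. The receiver spawns $X_E\ang{s'[r]}$. The configuration now tests $(E,M)$, and the induction hypothesis applies.
\end{proof}

We can now state the main theorem.

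\begin{thm}[Preciseness and uniqueness]\label{thm:main}
In either mode, let $\rel$ be a reflexive relation on types. Then $\rel$ is sound if and only if ${\rel}\subseteq{\sub}$, and $\rel$ is precise if and only if ${\rel}={\sub}$.
\end{thm}
\begin{proof}
If $T\not\sub S$, then Lemma~\ref{lem:char} and Theorem~\ref{thm:complete} give a witness against $(T,S)$ for every reflexive $\rel$. So $\sub$ is complete, and every sound relation is contained in $\sub$. Conversely, let ${\rel}\subseteq{\sub}$. Every derivation for $\rel$ is then a derivation for $\sub$. By Theorem~\ref{thm:sound} there is no witness against any pair in $\sub$. Hence $\rel$ is sound, and if it is also complete it contains $\sub$.
\end{proof}

For binary types we can take $\Part$ to be a singleton, and the witnesses then use only two-party sessions.

\section{Denotational Preciseness}\label{sec:denot}

Interpret a type by the set of its processes, $\llbracket T\rrbracket=\{P\mid{}\vdash_\sub P\has x:T\}$, where $P$ has no free identifier other than $x$.

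\begin{thm}\label{thm:denot}
The following are equivalent:
\begin{enumerate}
\item $T\sub S$;
\item $\llbracket T\rrbracket\subseteq\llbracket S\rrbracket$;
\item replacing $S$ by $T$ at a role of a $\sub$-live environment always gives a $\sub$-live environment.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (1) implies (2) by \rn{t-sub}, and it implies (3) by Lemma~\ref{lem:replace}. If (2) holds, then $X_T\ang x\in\llbracket S\rrbracket$, so $C_S[X_T\ang x]$ is well typed. It does not go wrong, by Theorem~\ref{thm:sound}, and Theorem~\ref{thm:complete} gives (1). If (3) holds, then $\Gamma_S[T]$ is $\sub$-live by Lemma~\ref{lem:env}(1). By Lemma~\ref{lem:env}(2) so is $\pair TS$, which is (1).
\end{proof}

\section{Limits of Preciseness}\label{sec:limits}

\subsection{The two restrictions are necessary}

One might hope to remove our restrictions by choosing a smaller subtyping. This is impossible.

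\begin{thm}\label{thm:nogo}
Modify the setting in one of three ways:
\textup{(i)} drop condition~\eqref{eq:F};
\textup{(ii)} drop from Definition~\ref{def:errors} the requirement that the session be settled;
\textup{(iii)} do both.
Then, in either mode, no reflexive relation is precise.
\end{thm}
\begin{proof}
Suppose that $\rel$ is precise in the modified setting. The witnesses of \S\,\ref{sec:complete} are still witnesses, so ${\rel}\subseteq{\sub}$. By reflexivity and soundness,
\begin{equation}\tag{$\dagger$}\label{eq:dagger}
\text{a context for $U$ filled with a process of type $U$ does not go wrong.}
\end{equation}

\emph{(a) The relation $\rel$ is transitive.} Let $U\rel V\rel W$. By \rn{t-sub}, a witness against $(U,W)$ would be a witness against $(V,W)$. So there is none, and completeness gives $U\rel W$.

\emph{(b) We have ${\rel}\subseteq\F(\rel)$.} Let $U\rel V$. Since $U\sub V$, the pairing $\pair UV$ is $\top$-live. Let one of its finite runs end by matching $(E,M)$, and suppose that $E\rel M$ fails. By completeness there is a witness $(C,P)$ against $(E,M)$.

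Simulate the run in $\Gamma_V[U]$ and consider the sender and the receiver of the last message received. Build a process $G$ from $(\nu s)(X_U\ang{s[r]}\mid\Env_V(s))$ by unfolding these two threads along their finite paths, with two changes. The sender also holds $x$. It sends $x$ in that message instead of a fresh endpoint, and it spawns $X_M\ang x$ on every branch that leaves its path earlier. The receiver, on receiving that message as $y$, spawns $P\{y/x\}$ instead of $X_E\ang y$.

Then $\vdash_\rel G\has x:M$, using $U\rel V$ once for $s[r]$. In finitely many steps $G\{v/x\}$ can produce $P\{v/x\}$, together with threads and messages that involve only fresh sessions. So $C[G]$ can reproduce the wrong execution of $C[P]$, with at most one more delegation in each original session. This contradicts~\eqref{eq:dagger}.

\emph{(c) Repeated casts preserve liveness.} Let $\U$ be a finite set of types closed under subtrees, and let $\Part$ contain its roles. Define coinductively when a possibly non-regular tree $V$ is a \emph{drift} of $U\in\U$: for some $U'\in\U$ with $U'\rel U$, the root of $V$ has the same prefixes as the root of $U'$, and each continuation of $V$ is a drift of the corresponding continuation of $U'$. If $U'=\End$, this means $V=\End$. We claim that $\pair VU$ is then $\top$-live.

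For $U\in\U$, declare $Y_U(x)$ to be the internal choice, over all $U'\in\U$ with $U'\rel U$, of the body of $X_{U'}(x)$ modified as follows. In cases (i) and (iii), each continuation call $X_{U_i}\ang x$ is replaced by $Y_{U_i}\ang x$. In case (ii) it is replaced by
\[
(\nu s)\bigl(s[p][q]!\ell\ang x.\nil\ \big|\ s[q][p]?\ell(y).Y_{U_i}\ang y\bigr)\qquad(p\ne q).
\]
Then $\vdash_\rel Y_U\ang x\has x:U$ in the modified system. In case (ii) each identifier is subsumed at most once on each branch, so~\eqref{eq:F} holds. The process $Y_U\ang x$ can simulate a machine holding any drift $V$ of $U$. If $\pair VU$ had a fair run that is not good, the case \rn{n-run} of Theorem~\ref{thm:complete} would show that $C_U[Y_U\ang x]$ goes wrong. In case (ii) the session may be unsettled, but there this is allowed. This contradicts~\eqref{eq:dagger} and proves the claim.

\emph{(d) The contradiction.} Take $B,S_0,T_0$ from~\eqref{eq:drift}. If $T_0\rel S_0$, then $B$ is a drift of $S_0$, contrary to (c). So by completeness there is a witness $(C,P)$ against $(T_0,S_0)$. Let $\U$ consist of the subtrees of the types in its two derivations.

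The pairing $\pair{T_0}{S_0}$ is $=$-live, so $(T_0,S_0)\in\F(\rel)$. By (a) and (b), Lemma~\ref{lem:sr} applies to $C[P]$ with $\R={\rel}$. The error is therefore \rn{err-starve} or \rn{err-orph}, in some session $s$. The hole is executed at most once, so from some time on every cast is an instance of $\rel$ between types in $\U$.

Choose a large $n$ beyond that time, and let $\Gamma$ be $\Gamma_s$ at time $n$. A busy role $p$ undergoes finitely many casts between consecutive actions. Composing them by (a), we obtain a drift $V_p$ of $\Gamma(p)$ that has the later actions of $s[p]$ as a path; off this path we leave the continuations unchanged. By (c) and Lemma~\ref{lem:replace} with $\R=\top$, replacing each $\Gamma(p)$ by $V_p$ gives a $\top$-live network. This contradicts Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{The complexity of subtyping}

\begin{thm}\label{thm:complexity}
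The relation $\subo$ is $\Pi^0_2$-complete, and it is already $\Pi^0_2$-hard on first-order types that mention two roles. The relation $\subd$, and the restrictions of $\subd$ and $\subo$ to binary types, are $\Pi^0_1$-complete.
\end{thm}
\begin{proof}
\emph{Upper bounds.} We have $T\sub S$ if and only if $(T,S)\in\R\subseteq\F(\R)$ for some set $\R$ of pairs of subtrees of $T$ and $S$. There are finitely many such sets. The condition that all runs of a pairing match only pairs in $\R$ is $\Pi^0_1$. So it suffices to classify $\top$-liveness of a pairing.

In mode $\mathsf o$, let the two machines take turns, skipping a turn when they cannot move. These runs are the branches of a computable, finitely branching tree. They are fair, and there is one for each pair of strategies. By Lemma~\ref{lem:det} it suffices that they are all good. Each node has finitely many obligations: a machine not at $\End$ must move again, and a queued message must be received. By K\"onig's lemma, all branches through a node meet its obligations if and only if they all do so within some bounded depth. This is a $\Pi^0_2$ condition.

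In mode $\mathsf d$, a fair run fails to be good when some machine $A$ halts at a branching. Either it faces a label that it does not offer, or its queue $c$ stays empty. In the second case the other machine has only finitely many messages to read. So eventually it is unable to move, or it performs only outputs, none of them to $c$. Thus the pairing fails to be $\top$-live exactly when it can reach a state of one of two kinds:
\begin{itemize}
\item a machine faces a label that it does not offer;
\item a machine waits on an empty queue $c$, and the other either cannot move or has an infinite path consisting of outputs that avoid $c$.
\end{itemize}
Conversely, each such state clearly extends to a fair run that is not good. Both conditions are decidable because types are regular. Hence $\top$-liveness is $\Pi^0_1$.

For binary types in mode $\mathsf o$, each machine reads from only one queue. If all paths are maximal and a message is never received, its reader eventually performs no more inputs. So we add a third decidable kind of state: a machine has a non-empty input queue and a maximal path without inputs.

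\emph{Lower bounds.} We adapt the encoding of queue machines in~\cite{BCZ}. A deterministic queue machine in state $k$ removes a symbol $a\in\Sigma$ from its queue, appends a word $w$ and enters state $k'$, where $\delta(k,a)=(k',w)$. Such a machine can simulate a Turing machine while keeping a marker in the queue, so that it never runs out of symbols. Let it enter a designated \emph{signal} state exactly when the Turing machine enumerates a new element. Then ``it signals infinitely often'' is $\Pi^0_2$-hard and ``it never signals'' is $\Pi^0_1$-hard, since these properties of the enumerated set are infinity and emptiness~\cite{Soare}.

Let $k_0$ and $w_0$ be the initial state and queue. Write $q!w$ for the sequence of outputs of the letters of $w$, and $\mathsf{put}(a_1\cdots a_m)$ for $p!t.\,q!a_1\cdots p!t.\,q!a_m$, where $t$ is a fixed label. Define $S$ and $T=T_{k_0}$ by
\[
\co S=\mathsf{put}(w_0).H,\qquad
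H=\Bra_{a\in\Sigma}\,q?a.\,\mathsf{put}(a).H,\qquad
T_k=\Bra_{a\in\Sigma}\,q?a.\,q!w.\,T'_{k'} .
\]
Here $\delta(k,a)=(k',w)$, and $T'_{k'}$ is $p?t.T_{k'}$ if $k'$ is a signal state and $T_{k'}$ otherwise.

There is only one pair of strategies. In a fair run of $\pair TS$, the first machine simulates the control and the second echoes the queue. A symbol is always forthcoming and each symbol is preceded by a $t$, so the first machine never waits for ever. Both paths are infinite, and all messages on $q$ are received. Infinitely many messages $t$ are sent, and one is received at each signal. Hence $T\subo S$ if and only if the queue machine signals infinitely often.

For the binary bounds, delete the prefixes on $p$ and put $T'_{k'}=\End$ for signal states $k'$. If there is no signal, the run is good. After a signal, $H$ eventually waits for ever. So in both modes $T\sub S$ if and only if the machine never signals.
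\end{proof}

In~\cite{CDSY} an error is a recognisable state, reached in finitely many steps by a witness computed from the types. With three parties no such scheme can exist.

\begin{cor}\label{cor:finite}
Work in mode $\mathsf o$. Let $\mathcal E$ be a semi-decidable set of configurations that no well-typed closed process can reach. Suppose that an algorithm, given $T$ and $S$, enumerates pairs $(C,P)$ with $\vdash_\sub C[S]$ and $\vdash_\sub P\has x:T$. Then there are first-order types $T\not\subo S$, mentioning two roles, for which no enumerated $C[P]$ reaches $\mathcal E$.
\end{cor}
\begin{proof}
If $T\subo S$, then every enumerated $C[P]$ is well typed and so avoids $\mathcal E$. If the conclusion failed, the complement of $\subo$ would be semi-decidable on these types, contrary to Theorem~\ref{thm:complexity}.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Preciseness.}
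The criterion of preciseness for sessions, the characteristic processes and the plan of \S\,\ref{sec:complete} come from~\cite{CDSY}. The idea of keeping the partners of a multiparty type in step by notifications comes from the characteristic protocols of~\cite{GJPSY,GPPSY}.

The closest multiparty result is that of Ghilezan et al.~\cite{GPPSY}, who also prove that their subtyping preserves liveness. Their single-output and single-input trees correspond to our strategies, and McDermott and Yoshida~\cite{MY26} give a reformulation without trees. Neither calculus has delegation. We use the definition of~\cite{GPPSY} but none of its theorems. Its operational theorem is stated for decidable error rules. Since their relation is $\Pi^0_2$-hard by Proposition~\ref{prop:conserv} and Theorem~\ref{thm:complexity}, the argument of Corollary~\ref{cor:finite} shows that such rules cannot yield both soundness and completeness with effectively enumerable witnesses.

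\paragraph{Choices of typing system.}
In~\cite{CDSY} an output is given a selection with a single branch, and larger selections need subsumption. Our \rn{t-out} accepts any branch of a selection. For this reason the witnesses need no subsumption, and Theorem~\ref{thm:main} needs no lower bound on $\rel$ beyond reflexivity.

\paragraph{Soundness in the binary calculus.}
The following example uses the syntax and rules of~\cite[\S\S\,4--5]{CDSY}. Let $B=\mu\mathbf t.\,!b\ang\End.\mathbf t$ and $S={?a}(\End).B$. Their rule \rn{sub-perm-async} gives $!b\ang\End.S\suba S$. Their characteristic process for $B$ is
\[
\mathsf{def}\ X(x)=(\nu cd)\bigl(x!b\ang c.X\ang x\mid\nil\mid dc\blacktriangleright\varnothing\mid cd\blacktriangleright\varnothing\bigr)\ \mathsf{in}\ X\ang u .
\]
Under the assumption $X:\ang S$, the body has type $x:{!b}\ang\End.S$, and hence type $x:S$ by subsumption. So their rule \rn{t-def} gives this process the type $u:S$, and its composition with the characteristic process of $\co S$ is well typed. But that composition reduces to $\mathtt{error}$ by \rn{err-orph-mess-async}. It is exactly their witness for $B\not\suba S$, in case \rn{n-bra-async} of their completeness proof.

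Thus their soundness theorem does not hold as stated. The relation $\suba$ itself survives. By Proposition~\ref{prop:conserv} and Theorem~\ref{thm:main} it is precise on binary types for the type system and the errors used here.

\paragraph{Fair subtyping.}
Ciccone and Padovani~\cite{CP} observed, for synchronous fair subtyping, that infinitely many casts can destroy liveness and that variance of payloads is dangerous; see also~\cite{CDP}. Condition~\eqref{eq:F} is in the spirit of their bounds on casts. Theorem~\ref{thm:nogo} adds that, in our setting, no choice of subtyping avoids the problem while remaining precise. Padovani and Zavattaro~\cite{PZ} treat asynchronous binary sessions with delegation under fair termination, and use forwarders as casts. Bravetti, Padovani and Zavattaro~\cite{BPZ} characterise fair asynchronous refinement for first-order binary types. Those theories assume that choices are resolved fairly, and they lead to different relations.

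\paragraph{Automata and undecidability.}
Lange and Yoshida~\cite{LY} relate binary asynchronous subtyping to the compatibility of two communicating automata. Our pairing develops that idea with one pair of queues for each role and with payloads. Undecidability was proved by them and by Bravetti, Carbone and Zavattaro~\cite{BCZ}, and the binary lower bound in Theorem~\ref{thm:complexity} is essentially theirs. We are not aware of an earlier separation between the complexities of the binary and multiparty relations. The subtyping that~\cite{CDSY} shows to be incomplete when orphans are tolerated is that of Mostrous and Yoshida~\cite{MY15}.

\section{Conclusion}\label{sec:conclusion}

Asynchronous multiparty sessions with delegation have exactly one precise subtyping in each of our two modes. It is determined by running a type against the dual of its supertype and comparing the payloads in the same way. Both restrictions on infinite behaviour are needed for a precise subtyping to exist. When orphans are errors, the passage from two parties to three raises the complexity by one level of the arithmetical hierarchy.

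Our errors are local to a session, so the type system does not exclude deadlocks that run through several sessions. We have also left out base sorts and shared channels. It would be interesting to combine the subtyping with a discipline that guarantees global progress, and to find a multiparty counterpart of the results on fair asynchronous subtyping.

\appendix
\section{Proofs of Section~\ref{sec:calculus}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sr}]
The initial configuration is typed by the given derivation. After each step we type the new threads by the relevant premises of the last rule of the old thread, and then remove the finitely many structural rules at their roots. Removing \rn{t-sub} on $s[p]$ is a cast by a pair in $\F(\R)$, and it keeps $\Gamma_s$ $\R$-live by Lemma~\ref{lem:replace}. Removing \rn{t-end} leaves an endpoint of type $\End$ without an owner. It remains to consider the step itself.

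For $\nil$, parallel composition, choice and calls, no environment changes. For a restriction, \rn{t-new} supplies the environment of the new session, and the thread owns its endpoints.

For an output $s[p][q]!\ell_k\ang v.P$, rule \rn{t-out} shows that $\Gamma_s(p)$ is a selection containing $q!\ell_k\ang{S_k}.T_k$, and that the thread owns $v$ at type $S_k$. Let $\Gamma_s$ make this output. The new message owns $v$, with payload type $S_k$.

Consider a thread that is an input on $s[p]$ from $q$, facing a message $\ell\ang v$. Rule \rn{t-in} gives $\Gamma_s(p)=\Bra_{i\in I}\,q?\ell_i(E_i).T_i$, and the corresponding queue of $\Gamma_s$ starts with some $\ell\ang M$. If $\ell$ were none of the $\ell_i$ with $i\in I$, machine $p$ could never move again, contrary to liveness. So $\ell=\ell_k$ with $k\in I$, which excludes \rn{err-mism}. Liveness also gives $E_k\mathrel\R M$.

When the thread receives, let $\Gamma_s$ make the same reception. The endpoint $v=s'[p']$ was owned by the message, so $\Gamma_{s'}(p')=M$ and $v$ is not in the thread's $\Delta$. Cast $\Gamma_{s'}(p')$ to $E_k$. Since $\R\subseteq\F(\R)$, Lemma~\ref{lem:replace} keeps $\Gamma_{s'}$ $\R$-live, also when $s'=s$. Finally, substitute $v$ for $x_k$ throughout the $k$-th premise. The result is a derivation, because only fresh names enter a map $\Delta$ as one moves up a branch. This substitution also preserves~\eqref{eq:F} when it holds.
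\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Only the finitely many roles in the domain of $\Gamma_s$ can act or be blocked. Take $n$ so large that only busy roles act after time $n$, the finished and blocked roles of the domain are already so, and the unreceived message, if any, has been sent.

An owned endpoint occurs in its owner, so a finished role has type $\End$ at time $n$ or is outside the domain. A role blocked on $q$ has a branching on $q$ as its type from time $n$ on. It is therefore neither busy nor finished, and it is blocked on no other role. In particular, if it is served then so is $q$.

The actions after time $n$ form a run $\rho$ of the network in the statement. Interleave $\rho$ with infinitely many rounds in which each unserved machine makes a step if it can. Unserved roles are not busy, so they make no step in $\rho$. The extra steps remove messages only from queues that $\rho$ does not read, and append messages only to queues that $\rho$ does not write. Hence the steps of $\rho$ remain possible.

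In the resulting run, busy machines move infinitely often, finished ones are at $\End$, and unserved ones are scheduled fairly. A served blocked machine waits on a queue whose writer is served, so that queue stays empty. The run is therefore fair. Served machines trace the same paths as in $\rho$. So either a blocked one has a non-maximal path, or the message is never received. The run is not good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conserv}, binary types]
We omit the role. Let $\A$ range over finite trees of branchings with holes indexed by $n$. The relation $\suba$ of~\cite{CDSY} is the largest relation in which every pair is justified by one of three clauses; the last combines their rules \rn{sub-sel} and \rn{sub-perm-async}.
\begin{enumerate}
\item $\End\suba\End$.
\item $\Bra_{i\in I\cup J}\,?\ell_i(E_i).T_i\suba\Bra_{i\in I}\,?\ell_i(M_i).S_i$, if $E_i\suba M_i$ and $T_i\suba S_i$ for $i\in I$.
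\item $\Sel_{i\in I}\,!\ell_i\ang{M_i}.T_i\suba\A\bigl[\Sel_{i\in I\cup J_n}\,!\ell_i\ang{E^n_i}.S^n_i\bigr]^n$, if $E^n_i\suba M_i$ and $T_i\suba\A[S^n_i]^n$ for all $i\in I$ and all $n$. Unless $\A$ is a single hole, every maximal path of each $T_i$ must also contain an input.
\end{enumerate}

We first show that $\subo$ satisfies these clauses. Let $T\subo S$. If $T=\End$, then $\co S$ can neither send nor wait, so $S=\End$. If $T$ is a branching, then $S$ must be a branching too, since otherwise nothing moves. Letting $\co S$ send any of its labels, and $T$ receive it, gives the premises of clause~2.

Let $T$ be a selection, and let it send $\ell_i$. No maximal path of $S$ consists only of inputs, since $\co S$ could follow it and leave $\ell_i$ unreceived. By K\"onig's lemma, $S$ consists of a finite $\A$ with selections in its holes. The machine $\co S$ can go to any hole and must receive $\ell_i$ there. This gives the conditions on labels and payloads. If $\A$ is not a hole, then $\co S$ sends a message, so every maximal path of $T_i$ contains an input. Finally, a fair run of $\pair{T_i}{\A[S^n_i]^n}$ yields a fair run of $\pair TS$, in which $T$ first sends $\ell_i$ and $\co S$ receives it on reaching a hole. So the former run is good and matches pairs in $\subo$, which gives $T_i\subo\A[S^n_i]^n$.

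Conversely, let $T\suba S$ and fix strategies. We build a good run of $\pair TS$ that follows them and matches only pairs in $\suba$. Lemma~\ref{lem:det} and coinduction then give $T\subo S$. We maintain the following invariant, starting with $V=S$. The machines hold $T'$ and $\co{S'}$, the first has no pending output, and the second has pending outputs $w$. Moreover $T'\suba V$ for some $V$ in which a path of inputs spelling $w$ leads to $S'$.
\begin{itemize}
\item If $T'=\End$, then $V=\End$. So $w$ is empty and $S'=\End$, and we stop.
\item If $T'$ is a branching, so is $V$. If $w$ is empty, let the second machine send. By clause~2 the first machine can receive the head of $w$, matching a pair in $\suba$. Replace $V$ by the corresponding continuation.
\item If $T'$ is a selection, then $V$ has the form in clause~3, and the path spelling $w$ stays within $\A$. Let the first machine send $\ell_i$. Let the second send until it reaches a hole, and then receive $\ell_i$. Replace $V$ by $\A[S^n_i]^n$.
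\end{itemize}
If the construction stops, the run is good. Otherwise the first machine moves infinitely often. So does the second, since each step of the first consumes one of its messages or is followed by one of its receptions. Messages from the first machine are received within the same stage. If $w$ is non-empty while $T'$ is a selection, then $\A$ is not a hole, so the first machine eventually reaches an input and receives the head of $w$. Hence all messages are received.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conserv}, first-order types]
Regard maximal paths $W,W'$ as types without choices. Let $\mathsf{act}(W)$ be the set of the $p?$ and $p!$ that occur in $W$. The refinement $\lesssim$ of~\cite{GPPSY} is defined coinductively by $\End\lesssim\End$ and the rule
\[
\alpha.W\lesssim\pi.\alpha.W'\quad\text{if }W\lesssim\pi.W'\text{ and, when $\pi$ is non-empty, }\mathsf{act}(W)=\mathsf{act}(\pi.W').
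\]
Here $\pi$ is a finite sequence of prefixes. If $\alpha=p?\ell$, it consists of inputs from roles other than $p$. If $\alpha=p!\ell$, it contains no output to $p$.

Their subtyping relates $T$ to $S$ when, for every way of keeping one branch of each selection in $T$ and one branch of each branching in $S$, the resulting trees have maximal paths $W$ and $W'$ with $W\lesssim W'$. These prunings are the strategies for the two machines of $\pair TS$. By Lemma~\ref{lem:det} it suffices to show that $W\lesssim W'$ if and only if $\pair W{W'}$ has a good run.

Suppose there is a good run. Every message is received, so $\mathsf{act}(W)=\mathsf{act}(W')$. In particular, if $W=\End$ then $W'=\End$. If $W=\alpha.W_1$, then the first prefix of $W'$ with the role and direction of $\alpha$ equals $\alpha$, say $W'=\pi.\alpha.W'_1$. If $\alpha$ is an input, then $\pi$ contains only inputs, since $W$ sends nothing before $\alpha$. Deleting the two steps for $\alpha$ leaves a good run of $\pair{W_1}{\pi.W'_1}$, which also gives the condition on $\mathsf{act}$. By coinduction, $W\lesssim W'$.

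Suppose $W\lesssim W'$. Unfolding the derivation assigns to each prefix of $W$ in turn the first unassigned prefix of $W'$ with the same role and direction, and the labels agree. Every prefix of $W'$ is eventually assigned. Otherwise the first one that is never assigned would eventually head the remainder of $W'$. From then on $\pi$ would always be non-empty and the remainder of $W$ would contain no prefix of that role and direction, contrary to the condition on $\mathsf{act}$.

Now take a fair run of $\pair W{W'}$. By induction, $W$ performs each of its prefixes. This is clear for outputs. For an input, all outputs of $W'$ before the assigned prefix are assigned to earlier outputs of $W$, so $\co{W'}$ reaches the required send. Then $\co{W'}$ performs each of its prefixes too, because each of its receptions is assigned to an output of $W$. The assignment is a bijection, so every message is received and the run is good.
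\end{proof}

\end{document}
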